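\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathsf X}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ks}{\mathsf{KS}}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\de}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Canonical infinitesimally Hilbertian distances:\\ a local criterion and a planar counterexample}}
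\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a metric measure space $(\X,\di,\m)$ carries a canonical distance $\di'$ such that
\begin{itemize}
\item[i)] $\di\le\di'\le L\di$,
\item[ii)] $(\X,\di',\m)$ is infinitesimally Hilbertian,
\end{itemize}
if and only if $\m$-almost every point has a neighbourhood carrying some distance with these two properties. No doubling, Poincar\'e, length or dimension assumption is made. For locally Minkowski spaces of dimension at most $N$ we obtain the optimal constant $L=\sqrt N$, and we realize the Korevaar-Schoen energy as a Cheeger energy. The local condition cannot be dropped: we construct a geodesic, rectifiable, Ahlfors $2$-regular disc which supports a $(1,1)$-Poincar\'e inequality and on which no equivalent distance is infinitesimally Hilbertian.
\end{abstract}

\section{Introduction}

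Every metric measure space has a Dirichlet-type functional, the Cheeger energy, which goes back to \textsc{Cheeger} \cite{Ch} and was developed by \textsc{Ambrosio}, \textsc{Gigli} and \textsc{Savar\'e} \cite{AGS13,AGS14}. Following \textsc{Gigli} \cite{G15}, the space is called \emph{infinitesimally Hilbertian} when this functional is a quadratic form. A bi-Lipschitz change of the distance preserves the Sobolev space but may create or destroy this property. One is thus led to ask which spaces can be made infinitesimally Hilbertian by such a change, and at what cost.

\begin{definition}
Let $L\ge1$. A distance $\rho$ on a metric measure space $(\X,\di,\m)$ is \emph{$L$-Hilbertian} if $\di\le\rho\le L\di$ and $(\X,\rho,\m)$ is infinitesimally Hilbertian. The space is \emph{locally $L$-Hilbertian} if $\m$-almost every point has a closed neighbourhood $V$ such that $(V,\di,\m|_V)$ carries an $L$-Hilbertian distance.
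\end{definition}

\textsc{Magnabosco} and \textsc{Rigoni} \cite{MR} considered doubling length spaces which support a Poincar\'e inequality and are \emph{locally Minkowski}. This means, roughly, that small balls around almost every point are almost isometric, as metric measure spaces, to balls of a $C^1$ norm in dimension at most $N$. They proved that the intrinsic distance of the Korevaar-Schoen energy \cite{KS} is then $L$-Hilbertian, with $L$ depending on the doubling and Poincar\'e constants, and that its Cheeger energy is the Korevaar-Schoen energy. To our knowledge this is the most general construction of a canonical distance of this kind. For continuous Finsler manifolds one has the Binet-Legendre and John metrics, see \textsc{Matveev} and \textsc{Troyanov} \cite{MT12,MT15}.

In this paper we replace these hypotheses by a condition which is necessary and sufficient. We prove the following.
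\begin{itemize}
\item A space is locally $L$-Hilbertian if and only if it carries an $L$-Hilbertian distance, and in that case it carries a canonical one (Theorem \ref{thm:main}). This applies, with an arbitrary measure, whenever almost every point has a neighbourhood that embeds in a Hilbert space with distortion at most $L$.
\item On locally Minkowski spaces one can take $L=\sqrt N$, and this is optimal. The Korevaar-Schoen energy is the Cheeger energy of an explicit equivalent distance. The doubling, Poincar\'e, length and $C^1$ assumptions are not needed (Theorem \ref{thm:mink}).
\item There is a geodesic, rectifiable, Ahlfors $2$-regular disc with a $(1,1)$-Poincar\'e inequality which has no $L$-Hilbertian distance for any $L$ (Theorem \ref{thm:counter}).
\end{itemize}
Here ``canonical'' means that the distance is constructed from $(\X,\di,\m)$ and $L$ alone, so that it is preserved by measure-preserving isometries. In the general case it comes from a selection procedure, not from a closed formula.

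The last result addresses the most natural strengthening of \cite{MR}. On a doubling space with a Poincar\'e inequality the Cheeger energy is always comparable to a quadratic form \cite{Ch}, so one could hope to remove the locally Minkowski assumption altogether. It was known that the intrinsic distance of a given form may fail to recover the form \cite{St,KSZ}, and may even fail to be infinitesimally Hilbertian \cite{Ry}. In those examples, however, the Euclidean distance is an equivalent infinitesimally Hilbertian distance. Our example excludes all equivalent distances at once. Its dimension is the least possible: if the Hausdorff dimension is less than $2$, the charts of \textsc{Eriksson-Bique} and \textsc{Soultanis} \cite{ES} have dimension at most one, and the space is already infinitesimally Hilbertian. Infinitesimally Hilbertian metric surfaces were recently characterized by \textsc{Lytchak} and \textsc{Soultanis} \cite{LS}.

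In Section \ref{sec:glue} we glue local distances by means of an intrinsic distance with a prescribed Lipschitz bound. The main difficulty in making the result canonical is that infinitesimal Hilbertianity does not pass to limits of distances. In Section \ref{sec:av} we show that it is preserved by quadratic averages, and that the Cheeger energy is semicontinuous in the distance. In Section \ref{sec:main} we use these facts to single out a compact convex family of solutions, and we take its element of least norm. The counterexample is in Section \ref{sec:counter}. It rests on an iterated use of the parallelogram law, an idea familiar from the non-embedding theorem of \textsc{Laakso} \cite{La}. Here it is applied to metric differentials, and a lower bound is carried from one scale to the next by thin channels.

\section{Preliminaries}

As in \cite{MR}, $(\X,\di)$ is complete and separable and $\m$ is a finite Borel measure. We assume that $\m$ has full support. This is no restriction. The Cheeger energy depends only on the support, and a distance $\rho$ on the support with $\di\le\rho\le L\di$ extends canonically, with the same bounds, by
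\[
\min\Big\{L\di(x,y),\ \inf_{a,b\in\operatorname{supp}\m}\big(L\di(x,a)+\rho(a,b)+L\di(b,y)\big)\Big\}.
\]
Two distances are \emph{equivalent} if their ratio is bounded above and away from zero. Balls and Lipschitz constants refer to $\di$ unless stated otherwise. We write $\Lip_b(\X)$ for the bounded Lipschitz functions and $\Lip_\rho(f;E)$ for the Lipschitz constant of $f|_E$ with respect to $\rho$.

\subsection{The Cheeger Energy}

The facts in this subsection are standard, see \cite{AGS13,AGS14,G15}. A \emph{test plan} is a probability measure $\pi$ on $C([0,1],\X)$ with $\iint|\dot\gamma_t|^2\de t\de\pi<\infty$ and $(e_t)_\#\pi\le C\m$ for all $t$. Equivalent distances have the same test plans. Let $\rho$ be equivalent to $\di$. A function $f\in L^2(\m)$ belongs to $W^{1,2}$ if there is $G\in L^2(\m)$ such that, for every test plan $\pi$, we have $f\circ\gamma\in W^{1,1}(0,1)$ for $\pi$-a.e.\ $\gamma$ and
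\begin{equation}\label{eq:wug}
|(f\circ\gamma)'(t)|\le G(\gamma_t)\,|\dot\gamma_t|_\rho\qquad\text{for }\pi\otimes\Leb^1\text{-a.e. }(\gamma,t).
\end{equation}
The least such $G$ is denoted by $|Df|_\rho$. We set $\Ch_\rho[f]=\int|Df|_\rho^2\de\m$ on $W^{1,2}$, and $\Ch_\rho=+\infty$ elsewhere in $L^2(\m)$.

One has $|Df|_\rho=|Dg|_\rho$ a.e.\ on $\{f=g\}$, so $|Df|_\rho$ is defined for every Lipschitz function. If $\rho$ is given only on an open set $U$, we define $|Df|_\rho$ on $U$ by imposing \eqref{eq:wug} at the times when $\gamma_t\in U$. By restriction of test plans, this agrees with the gradient computed in any metric measure space containing $(U,\rho,\m|_U)$ as an open subset.

\begin{theorem}[\cite{AGS13}]\label{thm:density}
$\Ch_\rho$ is the $L^2$-lower semicontinuous envelope of the functional
\[
\Lip_b(\X)\ni h\mapsto\int(\operatorname{lip}_a^\rho h)^2\de\m,\qquad\operatorname{lip}^\rho_ah(x):=\inf_{r>0}\Lip_\rho(h;B_r(x)).
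\]
\end{theorem}

Since $|Dh|_\rho\le\operatorname{lip}_a^\rho h$, the energy $\Ch_\rho$ is also the relaxation of its restriction to Lipschitz functions. Relaxation preserves quadratic forms. Hence $(\X,\rho,\m)$ is infinitesimally Hilbertian as soon as
\begin{equation}\label{eq:par}
|D(f+g)|_\rho^2+|D(f-g)|^2_\rho=2|Df|_\rho^2+2|Dg|_\rho^2\quad\m\text{-a.e., for all Lipschitz }f,g.
\end{equation}
Conversely, \eqref{eq:par} holds in every infinitesimally Hilbertian space \cite{G15}.

\subsection{The Cotangent Module}

The cotangent module $M$ of \cite{G18} is the completion of the space of simple forms $\alpha=\sum_i\mathbf 1_{E_i}\mathrm df_i$, where $\{E_i\}$ is a finite Borel partition and $f_i\in W^{1,2}$. The pointwise norm is $|\alpha|_\rho=\sum_i\mathbf 1_{E_i}|Df_i|_\rho$. Equivalent distances give the same module, with equivalent pointwise norms. The differential is linear and local, and satisfies the Leibniz rule.

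If $\Ch_\rho$ is quadratic, then $|\cdot|_\rho$ comes from an $L^\infty$-bilinear scalar product $\langle\cdot,\cdot\rangle_\rho$. In this case $W^{1,2}$ and $M$ are separable Hilbert spaces, and the forms $\varphi\,\mathrm df$ with $\varphi,f\in\Lip_b(\X)$ span a dense subspace of $M$.

Given a test plan $\pi$, set $\alpha(\dot\gamma_t):=\sum_i\mathbf 1_{E_i}(\gamma_t)(f_i\circ\gamma)'(t)$ for simple $\alpha$. By \eqref{eq:wug},
\begin{equation}\label{eq:pairing}
|\alpha(\dot\gamma_t)|\le|\alpha|_\rho(\gamma_t)\,|\dot\gamma_t|_\rho\qquad\pi\otimes\Leb^1\text{-a.e.}
\end{equation}
for each equivalent distance $\rho$. So $\alpha\mapsto\alpha(\dot\gamma_t)$ extends to a bounded linear map $M\to L^1(\pi\otimes\Leb^1)$, which still satisfies \eqref{eq:pairing}.

\subsection{Metric Differentials}

\begin{theorem}[Kirchheim \cite{Ki}]\label{thm:kirch}
Let $E\subset\R^n$ be measurable and let $u:E\to(Y,\rho)$ be Lipschitz. For a.e.\ $p\in E$ there is a seminorm $F_p$, depending measurably on $p$, such that
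\[
\rho(u(q),u(q'))=F_p(q-q')+o(|q-p|+|q'-p|)\qquad\text{as }E\ni q,q'\to p.
\]
\end{theorem}

\section{The intrinsic distance $\di_\A$}\label{sec:glue}

Fix $L\ge1$, and let $\A$ be a family of $L$-Lipschitz functions on $\X$ containing all the $1$-Lipschitz ones. Then
\[
\di_\A(x,y):=\sup_{f\in\A}|f(x)-f(y)|
\]
is a distance with $\di\le\di_\A\le L\di$. The next lemma computes its gradients locally.

\begin{lemma}\label{lem:glue}
Let $U$ be open and $\theta\ge1$. Let $\rho$ be a distance on $U$, equivalent to $\di$, with $\rho\le\theta L\di$. Assume that
\begin{itemize}
\item[a)] every $f\in\A$ satisfies $|Df|_\rho\le\theta$ a.e.\ in $U$;
\item[b)] $\A$ contains every $L$-Lipschitz function with support in $U$ which is $\theta^{-1}$-Lipschitz on $(U,\rho)$.
\end{itemize}
Then $\theta^{-1}|Df|_\rho\le|Df|_{\di_\A}\le\theta|Df|_\rho$ a.e.\ in $U$, for every Lipschitz function $f$.
\end{lemma}

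\begin{proof}
By separability, $\di_\A(x,y)=\sup_i|f_i(x)-f_i(y)|$ for a sequence $f_i\in\A$. Thus $|\dot\gamma_t|_{\di_\A}\le\sup_i|(f_i\circ\gamma)'(t)|$ a.e., along every absolutely continuous curve. By a), for every test plan we get $|\dot\gamma_t|_{\di_\A}\le\theta|\dot\gamma_t|_\rho$ at a.e.\ $(\gamma,t)$ with $\gamma_t\in U$.

For the converse, let $B_{2r}(x)\subset U$, and choose $s\in(0,r)$ with $\{\rho(x,\cdot)\le s\}\subset B_r(x)$. Let $f=\theta^{-1}(s-\rho(x,\cdot))_+$ on $U$ and $f=0$ elsewhere. This function is $L$-Lipschitz on $U$. It is bounded by $r$ and vanishes at all points within distance $r$ of $\X\setminus U$, so it is $L$-Lipschitz on $\X$. By b) it belongs to $\A$. Hence $\di_\A(x,y)\ge\theta^{-1}\rho(x,y)$ for $y$ near $x$, and $|\dot\gamma_t|_{\di_\A}\ge\theta^{-1}|\dot\gamma_t|_\rho$ at a.e.\ time with $\gamma_t\in U$. The claim now follows from \eqref{eq:wug}.
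\end{proof}

\begin{prop}\label{prop:ltg}
A locally $L$-Hilbertian space carries an $L$-Hilbertian distance.
\end{prop}

\begin{proof}
By the Lindel\"of property, almost all of $\X$ is covered by open balls $B_i$, $i\in\N$, with $\m(\partial B_i)=0$, each contained in a closed set with an $L$-Hilbertian distance $\rho_i$. The open sets $U_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$ are disjoint and cover almost all of $\X$. Let $\A$ consist of the $L$-Lipschitz functions $f$ with $|Df|_{\rho_i}\le1$ a.e.\ in $U_i$ for every $i$. It contains the $1$-Lipschitz functions because $\rho_i\ge\di$. Lemma \ref{lem:glue} applies to each $(U_i,\rho_i)$ with $\theta=1$. So $|Df|_{\di_\A}=|Df|_{\rho_i}$ a.e.\ in $U_i$, and $\di_\A$ satisfies \eqref{eq:par}.
\end{proof}

\section{Limits and Averages of Distances}\label{sec:av}

Let $\D$ be the set of distances $\rho$ on $\X$ with $\di\le\rho\le L\di$. It is compact and metrizable for pointwise convergence, since its elements are equi-Lipschitz and $\X$ is separable. The map
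\[
\iota:\D\to L^2(\m\otimes\m),\qquad\iota(\rho)=\frac{\rho^2}{1+\di^2},
\]
is continuous, and it is injective because $\m$ has full support. So $\Delta(\rho,\sigma)=\|\iota(\rho)-\iota(\sigma)\|_{L^2}$ metrizes $\D$.

We begin by approximating Lipschitz functions with minima of cones. Related approximations are used in \cite{LP} for increasing sequences of distances, and in \cite{DGPS} to compute norms of derivations.

\begin{lemma}\label{lem:cones}
Let $\rho\in\D$, $h\in\Lip_b(\X)$, $r\in(0,1)$, and set $g_r(x)=r+\Lip_\rho(h;B_{2r}(x))$. For $n\in\N$ and $\sigma\in\D$ there are Borel sets $E_n^\sigma$ and uniformly bounded, uniformly Lipschitz functions $h_n^\sigma$ such that:
\begin{enumerate}
\item pointwise, $h_n^\sigma\to h_n^\rho$ as $\sigma\to\rho$, and $h_n^\rho\to h$ as $n\to\infty$;
\item $\m(\X\setminus E^\rho_n)\to0$ and $\limsup_{\sigma\to\rho}\m(\X\setminus E_n^\sigma)\to0$ as $n\to\infty$;
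\item $E_n^\sigma$ is a finite union of Borel sets on each of which $h_n^\sigma=a+c\,\sigma(z,\cdot)$ and $0\le c\le g_r$, for some $a,c\in\R$ and $z\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{z_i\}$ be dense, let $\ell$ be the Lipschitz constant of $h$, and put $c_i=r+\Lip_\rho(h;B_r(z_i))$. Define
\[
\phi_i^\sigma=h(z_i)+c_i\,\sigma(z_i,\cdot)+2\ell\big(\di(z_i,\cdot)-r/2\big)_+,\qquad h_n^\sigma=\min\{1+\sup h,\phi_1^\sigma,\dots,\phi_n^\sigma\}.
\]
Considering separately the points inside and outside $B_r(z_i)$, we see that
\begin{equation}\label{eq:cone}
\phi_i^\rho\ge h+r\,\di(z_i,\cdot).
\end{equation}
Since $\phi_i^\rho(x)\to h(x)$ as $z_i\to x$, we get $h_n^\rho\downarrow h$, and 1 follows.

Let $E_n^\sigma$ be the set of $x$ such that $h_n^\sigma(x)=\phi_i^\sigma(x)$ for some $i\le n$ with $\di(z_i,x)<r/2$. Then 3 is clear. Suppose $h_n^\rho(x)<h(x)+r^2/2$. By \eqref{eq:cone}, $h_n^\rho(x)$ is strictly smaller than $1+\sup h$ and than every $\phi_i^\rho(x)$ with $\di(z_i,x)\ge r/2$. Therefore $x\in E_n^\sigma$ for all $\sigma$ close to $\rho$. The sets $\{h_n^\rho<h+r^2/2\}$ increase to $\X$, so Fatou's lemma gives 2.
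\end{proof}

For $\rho\in\D$, $n\in\N$ and $f\in L^2(\m)$ define
\[
J^n_\rho[f]:=\inf_{h\in L^2(\m)}\big\{n\|f-h\|_{L^2}^2+\Ch_\rho[h]\big\}.
\]
The square root of $J_\rho^n$ is a seminorm bounded by $\sqrt n\,\|\cdot\|_{L^2}$, and $J_\rho^n\uparrow\Ch_\rho$ as $n\to\infty$. If $\Ch_\rho$ is quadratic, so is $J_\rho^n$. The next statement is a form of the $\Gamma$-$\limsup$ inequality for Cheeger energies, compare \cite{GMS,LP}.

\begin{corollary}\label{cor:usc}
For all $n$ and $f$, the map $\rho\mapsto J^n_\rho[f]$ is upper semicontinuous on $\D$. In particular $\rho\mapsto\Ch_\rho[f]$ is Borel.
\end{corollary}

\begin{proof}
Fix $\rho$, $h\in\Lip_b(\X)$ and $r$. By locality, $|Dh_j^\sigma|_\sigma\le g_r$ a.e.\ on $E_j^\sigma$, and these gradients are uniformly bounded. Use $h_j^\sigma$ as a competitor in $J^n_\sigma[f]$, let $\sigma\to\rho$, and then let $j\to\infty$. This gives
\[
\limsup_{\sigma\to\rho}J_\sigma^n[f]\le n\|f-h\|_{L^2}^2+\int g_r^2\de\m.
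\]
As $r\downarrow0$ we have $g_r\downarrow\operatorname{lip}_a^\rho h$. By Theorem \ref{thm:density}, the infimum over $h$ of the resulting bound is $J^n_\rho[f]$.
\end{proof}

\begin{prop}\label{prop:av}
Let $P$ be a Borel probability measure on a compact set $\mathcal C\subset\D$ of $L$-Hilbertian distances. Then $\bar\rho:=(\int\rho^2\de P(\rho))^{1/2}$ is $L$-Hilbertian.
\end{prop}

\begin{proof}
Minkowski's inequality shows that $\bar\rho\in\D$. Fix one element of $\mathcal C$, and write $\langle\cdot,\cdot\rangle$ for its pointwise scalar product on $M$. By the Riesz theorem, for each $\rho\in\mathcal C$ there is a self-adjoint $L^\infty$-linear operator $T_\rho$ on $M$ with
\[
\langle\alpha,\beta\rangle_\rho=\langle T_\rho\alpha,\beta\rangle\quad\m\text{-a.e.},\qquad L^{-2}\le T_\rho\le L^2.
\]
For $\varphi,f\in\Lip_b(\X)$ the Leibniz rule gives
\[
\int\varphi|Df|_\rho^2\de\m=\Ch_\rho[f,\varphi f]-\tfrac12\Ch_\rho[f^2,\varphi],
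\]
where $\Ch_\rho[\cdot,\cdot]$ is the associated bilinear form. By Corollary \ref{cor:usc}, polarization and density, $\rho\mapsto T_\rho$ is weakly measurable. It is then strongly measurable, since $M$ is separable, and so is $\rho\mapsto T_\rho^{-1}$, by the Neumann series. Define
\[
B=\int T_\rho^{-1}\de P(\rho),\qquad G(f)=\langle B^{-1}\mathrm df,\mathrm df\rangle^{1/2},\qquad\mathcal E[f]=\int G(f)^2\de\m,
\]
with $\mathcal E=+\infty$ outside $W^{1,2}$. The quadratic form $\mathcal E$ is comparable to the Cheeger energy, hence closed and lower semicontinuous in $L^2(\m)$. We show that $\Ch_{\bar\rho}=\mathcal E$.

Given $f$, put $v=B^{-1}\mathrm df$ and $\alpha_\rho=T_\rho^{-1}v$. Then
\begin{equation}\label{eq:split}
\int\alpha_\rho\de P=\mathrm df,\qquad\int|\alpha_\rho|_\rho^2\de P=\langle Bv,v\rangle=G(f)^2.
\end{equation}

\emph{The inequality $\Ch_{\bar\rho}\le\mathcal E$.} Along any absolutely continuous curve, Fubini's theorem and dominated convergence give $|\dot\gamma_t|^2_{\bar\rho}=\int|\dot\gamma_t|_\rho^2\de P$ for a.e.\ $t$. Let $f\in W^{1,2}$ and let $\pi$ be a test plan. Bochner integrals commute with the bounded map $\alpha\mapsto\alpha(\dot\gamma_t)$. So \eqref{eq:pairing}, \eqref{eq:split} and the Cauchy-Schwarz inequality yield
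\[
|(f\circ\gamma)'(t)|\le\int|\alpha_\rho|_\rho(\gamma_t)\,|\dot\gamma_t|_\rho\de P\le G(f)(\gamma_t)\,|\dot\gamma_t|_{\bar\rho}
\]
for a.e.\ $(\gamma,t)$. Thus $|Df|_{\bar\rho}\le G(f)$.

\emph{The inequality $\mathcal E\le\Ch_{\bar\rho}$.} Fix $z\in\X$, and let $u=\bar\rho(z,\cdot)$ and $u_\rho=\rho(z,\cdot)$. Let $\chi$ be a Lipschitz cut-off function with bounded support. The map $\rho\mapsto\chi u_\rho^2$ is bounded and weakly continuous in $W^{1,2}$, and its Bochner integral is $\chi u^2$. Taking differentials and using locality, we get $u\,\mathrm du=\int u_\rho\,\mathrm du_\rho\de P$. Now apply \eqref{eq:split} with $f=u$. Since $|Du_\rho|_\rho\le1$,
\[
u\,G(u)^2=u\langle\mathrm du,v\rangle=\int u_\rho\langle\mathrm du_\rho,\alpha_\rho\rangle_\rho\de P\le\int u_\rho|\alpha_\rho|_\rho\de P\le u\,G(u).
\]
As $\mathrm du=0$ a.e.\ on $\{u=0\}$, we obtain $G(\bar\rho(z,\cdot))\le1$ a.e.

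Apply Lemma \ref{lem:cones} to $\bar\rho$ and $h\in\Lip_b(\X)$. By locality, $G(h_n^{\bar\rho})\le g_r$ a.e.\ on $E_n^{\bar\rho}$. Hence $\mathcal E[h]\le\liminf_n\mathcal E[h_n^{\bar\rho}]\le\int g_r^2\de\m$. Letting $r\to0$ and using Theorem \ref{thm:density}, we conclude that $\mathcal E\le\Ch_{\bar\rho}$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{The canonical distance}

\begin{theorem}\label{thm:main}
Let $(\X,\di,\m)$ be a metric measure space and $L\ge1$. The following are equivalent:
\begin{itemize}
\item[i)] the space is locally $L$-Hilbertian;
\item[ii)] the space carries an $L$-Hilbertian distance.
\end{itemize}
In this case it carries an $L$-Hilbertian distance $\di_L$ constructed from $(\X,\di,\m)$ and $L$ alone. In particular, every measure-preserving isometry between two such spaces is an isometry for the distances $\di_L$.
\end{theorem}

\begin{proof}
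The equivalence follows from Proposition \ref{prop:ltg}. Assume that the set $\mathcal S_0\subset\D$ of all $L$-Hilbertian distances is nonempty. Let $\mathcal T$ be the set of $1$-Lipschitz functions with values in $[-1,1]$, which is compact in $L^2(\m)$. For $k,j\ge1$ let $\mathcal F_{k,j}$ be the set of $\rho\in\D$ such that
\[
J^n_\sigma[f]\le J_\rho^n[f]+\frac1k\qquad\text{whenever }n\le k,\ f\in\mathcal T,\ \sigma\in\D,\ \Delta(\sigma,\rho)<\frac1j.
\]
By Corollary \ref{cor:usc}, the compactness of $\mathcal T$ and the equicontinuity of the functionals $J^n_\sigma$ on $\mathcal T$, we have $\bigcup_j\mathcal F_{k,j}=\D$ for each $k$. Define recursively $j_k$ as the least integer such that
\[
\mathcal S_k:=\mathcal S_{k-1}\cap\mathcal F_{k,j_k}\ne\emptyset.
\]
Then $\mathcal C:=\bigcap_k\overline{\mathcal S_k}$ is compact and nonempty.

We claim that $\mathcal C\subset\mathcal S_0$. Given $\rho\in\mathcal C$, pick $\rho_i\in\mathcal S_i$ with $\rho_i\to\rho$. Fix $n$, $f\in\mathcal T$ and $k\ge n$. For large $i$ we have $\rho_i\in\mathcal F_{k,j_k}$ and $\Delta(\rho,\rho_i)<1/j_k$, so $J^n_\rho[f]\le J^n_{\rho_i}[f]+1/k$. Together with Corollary \ref{cor:usc}, this shows that $J^n_{\rho_i}[f]\to J_\rho^n[f]$. By homogeneity the same holds for all $f\in\Lip_b(\X)$. Each $J^n_{\rho_i}$ is quadratic, so $J_\rho^n$ satisfies the parallelogram identity on $\Lip_b(\X)$, and by continuity on $L^2(\m)$. Letting $n\to\infty$, we find that $\Ch_\rho$ is quadratic. This proves the claim.

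The closed convex hull of $\iota(\mathcal C)$ in $L^2(\m\otimes\m)$ has a unique element of least norm. Since $\mathcal C$ is compact, this element is the barycenter of a probability measure $P$ on $\mathcal C$. It therefore equals $\iota(\di_L)$, where $\di_L=(\int\rho^2\de P)^{1/2}$. Although $P$ need not be unique, $\di_L$ is, because $\iota$ is injective. By Proposition \ref{prop:av}, $\di_L$ is $L$-Hilbertian. Finally, $\mathcal S_0$, $\mathcal T$, $\iota$ and $J^n_\rho$ are defined in terms of $\di$, $\m$ and $L$ only, and hence so is $\di_L$.
\end{proof}

A complete metric space is \emph{universally infinitesimally Hilbertian} if it is infinitesimally Hilbertian for every boundedly finite Radon measure. Examples are Hilbert spaces \cite{Sa}, locally $\mathsf{CAT}(\kappa)$ spaces \cite{DGPS}, sub-Riemannian manifolds \cite{LLP}, and Alexandrov and finite-dimensional $\mathsf{RCD}$ spaces \cite{NPS}.

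\begin{corollary}\label{cor:emb}
Suppose that $\m$-almost every point has a neighbourhood which embeds with bi-Lipschitz distortion at most $L$ in a universally infinitesimally Hilbertian space, possibly depending on the point. Then $(\X,\di,\m)$ carries a canonical $L$-Hilbertian distance.
\end{corollary}

\begin{proof}
Restrict an embedding to a closed ball $V$. Its image is closed and contains the support of the image of $\m|_V$. So the pulled-back distance, suitably rescaled, is $L$-Hilbertian on $V$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Locally Minkowski spaces}

An \emph{$\varepsilon$-chart} is a homeomorphism $i$ from an open set $U\subset\X$ onto an open subset of a normed space $(\R^n,F)$, with $n\le N$, such that
\[
(1+\varepsilon)^{-1}\di(x,y)\le F(i(x)-i(y))\le(1+\varepsilon)\di(x,y)\qquad\text{on }U,
\]
and $i_\#(\m|_U)$ is comparable to $\Leb^n$ on $i(U)$. We assume:
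\begin{itemize}
\item[(M)] for every $\varepsilon>0$, almost every point lies in the domain of an $\varepsilon$-chart.
\end{itemize}
This is implied by the locally Minkowski condition of \cite[Definition 2.9]{MR}.

To a norm $F$ with unit ball $B_F$ we associate two Euclidean norms, see \cite{MT12,MT15}. The unit ball of the John norm $F^J$ is the ellipsoid of maximal volume in $B_F$. The norm $F^K$, a multiple of the Binet-Legendre norm, is dual to $\omega\mapsto(\fint_{B_F}\omega(v)^2\de v)^{1/2}$. Then
\begin{equation}\label{eq:john}
F\le F^J\le\sqrt N\,F,\qquad F\le F^K\le\kappa_NF,\qquad\kappa_N^2:=\frac{(N+1)(N+2)}2.
\end{equation}
The first pair of inequalities is John's theorem. For the second, let $F^*(\omega)=1$, and let $s$ be the density of the law of $\omega$ on $B_F$, an even function on $(-1,1)$. Its second moment is at most $1$. By Brunn's concavity principle, $s(t)/(1-t)^{n-1}$ is nondecreasing on $[0,1)$. So the second moment is at least that of the density proportional to $(1-|t|)^{n-1}$, which is $2/((n+1)(n+2))$.

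Both constructions are continuous and commute with linear isomorphisms. By compactness of the Banach-Mazur compacta, there is $\theta(\varepsilon)\ge1+\varepsilon$, tending to $1$ as $\varepsilon\to0$, with the following property. If two norms agree up to the factor $1+\varepsilon$, then their images under either construction agree up to the factor $\theta(\varepsilon)$.

Let $\bullet\in\{J,K\}$ and let $f$ be Lipschitz. In a chart $i$, let $F_p$ be the metric differential of $i^{-1}$ at $p=i(x)$, and set
\[
G^\bullet(f)(x):=(F_p^\bullet)^*\big(\mathrm d_p(f\circ i^{-1})\big).
\]
Transition maps are bi-Lipschitz, so by Rademacher's theorem and the chain rule this is a.e.\ independent of the chart. We also recall the Korevaar-Schoen potentials
\[
\ks_r[f](x)=\Big(\fint_{B_r(x)}\frac{|f(y)-f(x)|^2}{r^2}\de\m(y)\Big)^{1/2}.
\]
The Korevaar-Schoen energy $\tilde\Ks$ is the $L^2$-relaxation of $f\mapsto\liminf_{r\to0}\int\ks_r[f]^2\de\m$ from Lipschitz functions.

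\begin{theorem}\label{thm:mink}
Assume \textup{(M)}.
\begin{enumerate}
\item The distance
\[
\di_J(x,y)=\sup\{f(y)-f(x):\Lip_\di(f;\X)\le\sqrt N,\ G^J(f)\le1\ \m\text{-a.e.}\}
\]
is $\sqrt N$-Hilbertian.
\item For every Lipschitz $f$, the limit $\ks[f]=\lim_{r\to0}\ks_r[f]$ exists a.e. For every $L\ge\kappa_N$ the distance
\[
\di_{\Ks,L}(x,y)=\sup\{f(y)-f(x):\Lip_\di(f;\X)\le L,\ \ks[f]\le1\ \m\text{-a.e.}\}
\]
is $L$-Hilbertian, and its Cheeger energy is $\tilde\Ks$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L=\sqrt N$ if $\bullet=J$, and $L\ge\kappa_N$ if $\bullet=K$. Let $\A$ be the family of $L$-Lipschitz functions with $G^\bullet(f)\le1$ a.e. It contains the $1$-Lipschitz functions, since $F_p\le F_p^\bullet$.

On an $\varepsilon$-chart put $\rho(x,y)=F^\bullet(i(x)-i(y))$ and $\theta=\theta(\varepsilon)$. Then $\rho\le\theta L\di$ by \eqref{eq:john}. The measure is comparable to $\Leb^n$, so $|Df|_\rho=(F^\bullet)^*(\mathrm d(f\circ i^{-1}))$. Since $F_p$ and $F$ agree up to the factor $1+\varepsilon$,
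\[
\theta^{-1}G^\bullet(f)\le|Df|_\rho\le\theta\,G^\bullet(f)\qquad\text{a.e.\ in }U.
\]
This gives a) and b) of Lemma \ref{lem:glue}. Hence $|Df|_{\di_\A}$ and $G^\bullet(f)$ agree up to the factor $\theta^2$ a.e.\ in $U$. Covering almost all of $\X$ by countably many $\varepsilon$-charts and letting $\varepsilon\to0$, we get $|Df|_{\di_\A}=G^\bullet(f)$ a.e. So \eqref{eq:par} holds, and $\di_\A$ is $L$-Hilbertian. This proves 1.

For 2, let $p=i(x)$ be a point of differentiability of $f\circ i^{-1}$, of metric differentiability of $i^{-1}$, and a Lebesgue point of the density of $i_\#\m$. The set $r^{-1}(i(B_r(x))-p)$ lies between $(1-o(1))B_{F_p}$ and $(1+o(1))B_{F_p}$. Therefore $\ks_r[f](x)\to G^K(f)(x)$, and $\di_\A=\di_{\Ks,L}$. By dominated convergence, $\int\ks_r[f]^2\de\m\to\int|Df|^2_{\di_\A}\de\m$. Taking relaxations gives $\tilde\Ks=\Ch_{\di_\A}$.
\end{proof}

\begin{remark}
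(i) The distance $\di_\Ks$ of \cite{MR} is defined as in part 2, without the Lipschitz bound. Under the hypotheses of that paper, $\di_\Ks\le L\di$ for some $L\ge\kappa_N$ \cite[Proposition 5.2]{MR}. Every competitor is then $L$-Lipschitz, and $\di_\Ks=\di_{\Ks,L}$.

(ii) The constants are optimal. Let $\rho$ be $L$-Hilbertian on $([0,1]^N,\|\cdot\|_{\ell^p},\Leb^N)$, with $2\le p\le\infty$. On linear functions, $\Ch_\rho$ is a quadratic form lying between $L^{-2}\|\cdot\|^2_{\ell^{p'}}$ and $\|\cdot\|^2_{\ell^{p'}}$. Averaging over the functions $\sum_i\pm x_i$ gives $L^{-2}N^{2/p'}\le N$, that is, $L\ge N^{1/2-1/p}$. Thus $\sqrt N$ cannot be lowered, even for $C^1$ norms. This cube embeds in Euclidean space with distortion $N^{1/2-1/p}$, so Corollary \ref{cor:emb} is sharp for every $L$.
\end{remark}

\section{A Disc with no Equivalent Hilbertian Distance}\label{sec:counter}

A space supports a \emph{$(1,1)$-Poincar\'e inequality} if there are $C,\Lambda$ such that
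\[
\fint_{B_s(p)}|f-f_{B_s(p)}|\de\m\le Cs\fint_{B_{\Lambda s}(p)}g\de\m
\]
for all balls and all integrable functions $f$ with upper gradient $g$. This implies the Poincar\'e inequality assumed in \cite{MR}.

\begin{theorem}\label{thm:counter}
There is a geodesic distance on $\X=[-1,1]^2$, inducing the usual topology, for which $\X$ with its Hausdorff measure $\mathcal H^2$ is Ahlfors $2$-regular, $2$-rectifiable and supports a $(1,1)$-Poincar\'e inequality, and such that $(\X,\rho,\mathcal H^2)$ is not infinitesimally Hilbertian for any equivalent distance $\rho$.
\end{theorem}

By \cite{Ki}, for every $\varepsilon>0$ almost all of this space is covered by countably many Borel sets that are $(1+\varepsilon)$-bi-Lipschitz to subsets of normed planes. So neighbourhoods cannot be replaced by measurable sets in the results of Section \ref{sec:main}.

\subsection{The construction}

Let $\|\cdot\|$ be the maximum norm of $\R^2$, and let $A_\pm(x,y)=(x,2y\mp x)$. For a word $w=w_1\cdots w_j$ in the signs $+,-$, of length $|w|=j$, put $A_w=A_{w_j}\cdots A_{w_1}$ and $\|v\|_w=\|A_wv\|$. We have $A_w(x,y)=(x,2^jy-ax)$ with $|a|<2^j$, and
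\begin{equation}\label{eq:norms}
\|v\|_w\le\|v\|_{w\pm}\le3\|v\|_w,\qquad\|v\|_{ww'}\le2^{|w'|+1}\|v\|_w,\qquad\det A_w=2^{|w|}.
\end{equation}
The vectors $\xi_w=A_w^{-1}(1,0)$ and $\eta_w=A_w^{-1}(0,\frac12)$ satisfy
\begin{equation}\label{eq:xi}
\xi_{w\pm}=\xi_w\pm\eta_w,\qquad\|\xi_w\|_w=1,\qquad\|\eta_w\|_w=\tfrac12.
\end{equation}

Let $\delta_k=100^{-k-1}$. For each $k\ge0$ we define a finite disjoint family of \emph{cells of generation $k$}. A cell $S$ has a \emph{type} $w$, with $|w|\le k$, and is a closed ball $\{\|\cdot-c\|_w\le r\}$. We write $\lambda S$ for the concentric ball of radius $\lambda r$. The only cell of generation $0$ is $\X$, whose type is the empty word.

Let $S$ be a cell of generation $k$, as above. Let $\tau=+$ if $k$ is even and $\tau=-$ if $k$ is odd, and use the coordinates $(u,t)=A_{w\tau}(\cdot-c)$. Define the \emph{channel} of $S$, of sign $\tau$ and generation $k$, and its \emph{roof} by
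\[
Q_S=\{|u|<r/2,\ |t|<\delta_kr\},\qquad f_S=\big(\min\{r/2-|u|,\ \delta_kr-|t|\}\big)_+.
\]
Then $Q_S\subset\frac12S$ and $\Leb^2(Q_S)=\frac14\delta_k\Leb^2(S)$. The function $f_S$ is $1$-Lipschitz for $\|\cdot\|_{w\tau}$, vanishes outside $Q_S$, and is at most $\delta_kr$. It equals $\delta_kr-|t|$ on
\[
Q_S'=\{|u|<r/2-\delta_kr,\ 0<|t|<\delta_kr\},
\]
a set which fills the fraction $1-2\delta_k$ of $Q_S$. Using fine grids, choose finitely many disjoint \emph{children} of $S$ of two kinds:
\begin{itemize}
\item cells $S'$ of type $w$ with $4S'\subset\operatorname{int}S\setminus\overline{Q_S}$, covering $S$ up to a fraction $\delta_k$ of its area;
\item cells $S'$ of type $w\tau$ with $4S'\subset Q_S'$, covering $Q_S$ up to a fraction $3\delta_k$ of its area.
\end{itemize}
The children form generation $k+1$. Their radii are at most $r/4$, as one sees by projecting on the first coordinate.

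For $p\in\X$, let $W(p)$ be the word, possibly infinite, formed by the signs of the channels containing $p$, in order of generation. If $S$ has type $w$, then $W$ begins with $w$ on $4S\cap\X$, and with $w\tau$ on $Q_S$. We define
\[
\di(p,q)=\max\Big\{\|p-q\|,\ \sup_S|f_S(p)-f_S(q)|\Big\},\qquad\m=2^{|W(\cdot)|}\Leb^2|_\X.
\]
The roofs tend to $0$ uniformly, so $\di$ induces the usual topology. Along any segment in $\X$,
\begin{equation}\label{eq:speed}
\di(q+av,q+bv)\le\int_a^b\|v\|_{W(q+sv)}\de s\qquad(a<b),
\end{equation}
where the integrand is $+\infty$ for infinite words. Indeed, by \eqref{eq:norms} this bound holds for the increment of each roof.

\begin{lemma}\label{lem:cells}
Let $S$ be a cell of generation $k$, type $w$ and radius $r$.
\begin{enumerate}
\item For $p,q\in4S\cap\X$, the maximum of $\|p-q\|$ and of $|f_{S'}(p)-f_{S'}(q)|$, over the cells $S'$ of generation less than $k$, equals $\|p-q\|_w$.
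\item If $p\in S$ and $q\in\X\setminus4S$, then $\di(p,q)\ge r$.
\item If $p\notin S$ and $q\in Q_S$, then $r\le2^{k+2}\|p-q\|$. Consequently $|f_S(p)-f_S(q)|\le\|p-q\|$ for all $p\notin S$ and all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove 1 and 2 by induction, the case $k=0$ being trivial. Let $\hat S$ be the parent of $S$, with type $\hat w$. Among the roofs of generation $k-1$, only $f_{\hat S}$ can be nonzero on $4S$. If $w=\hat w$, it vanishes there too. If $w=\hat w\tau$, its increment on $4S$ is $\pm(t(p)-t(q))$, and $\max\{\|p-q\|_{\hat w},|t(p)-t(q)|\}=\|p-q\|_w$. This gives 1.

In 2, if $q\in4\hat S$, then 1 gives $\di(p,q)\ge\|p-q\|_{\hat w}\ge\frac13\|p-q\|_w\ge r$. Otherwise apply the inductive hypothesis to $\hat S$.

In 3 we have $r/2\le\|p-q\|_w\le2^{k+1}\|p-q\|$. The last assertion follows since $2^{k+2}\delta_k\le1$.
\end{proof}

\subsection{Proof of the Poincar\'e inequality}

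\begin{prop}\label{prop:PI}
$(\X,\di,\m)$ is Ahlfors $2$-regular and supports a $(1,1)$-Poincar\'e inequality.
\end{prop}

\begin{proof}
Below, $C$ denotes absolute constants. Let $p\in\X$ and $0<s\le1$. Among the cells containing $p$ with radius at least $s$, let $S$ have the highest generation $k$, and let $w$ be its type. Put
\[
R_s=\{q\in\X:\|q-p\|_w<s\}\subset4S.
\]
The set $A_wR_s$ is a rectangle with sides between $s$ and $2s$. It is a full square unless $S=\X$.

\emph{Shape of balls.} For $q\in4S\cap\X$ we claim that
\[
\|p-q\|_w\le\di(p,q)\le\max\{3\|p-q\|_w,\ s/2\}.
\]
Earlier generations are handled by part 1 of Lemma \ref{lem:cells}, and cells not containing $p$ by part 3. The roof $f_S$ is $3$-Lipschitz for $\|\cdot\|_w$. Later cells containing $p$ have radius less than $s$, so their roofs are at most $s/2$. This proves the claim. Together with part 2, it gives
\begin{equation}\label{eq:balls}
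R_{s/3}\subset B_s(p)\subset R_s\subset B_{3s}(p),
\end{equation}
where $R_{s/3}$ is defined with the same word $w$.

\emph{The weight.} Write $\m=\omega\mu$, where $\mu=2^{|w|}\Leb^2$ and $\omega=2^{|W(\cdot)|-|w|}$. On $R_s$ we have $\omega\ge1$. Let $Z_j$ be the union of the channels of generation $j$. Suppose that $j>k$ and that the channel of a cell $S'$ of generation $j$ meets $R_s$. Then $S'$ has radius at most $2^{j+2}s$: this follows from the choice of $S$ if $p\in S'$, and from part 3 of Lemma \ref{lem:cells} otherwise. So $S'\subset\{\|\cdot-p\|\le2^{j+4}s\}$. These cells are disjoint, and $|w|\le j$, whence
\[
\mu(Z_j\cap R_s)\le2^j\delta_j4^{j+5}s^2.
\]
Each point lies in at most one channel of each generation, so $\omega^2\le4+\sum_{j>k}4^{j+1}\mathbf 1_{Z_j}$ on $R_s$. Since $\sum_j32^j\delta_j<\infty$,
\begin{equation}\label{eq:weight}
\int_{R_s}\omega^2\de\mu\le Cs^2.
\end{equation}
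In particular $W$ is finite a.e. By \eqref{eq:balls}, $s^2/9\le\m(B_s(p))\le Cs^2$.

\emph{The inequality.} Let $g$ be an upper gradient of $f$ with $\int_{R_s}g\de\m<\infty$. By truncation we may assume that $f$ is bounded. Work in the coordinates $A_w$, in which $\mu$ is the Lebesgue measure. By \eqref{eq:speed} and \eqref{eq:norms}, almost every coordinate segment in $R_s$ is absolutely continuous for $\di$, with speed at most $2\omega$. So $f$ belongs to $W^{1,1}$ of the rectangle, with partial derivatives bounded by $2\omega g$. The planar Sobolev-Poincar\'e inequality gives $c\in\R$ with
\[
\|f-c\|_{L^2(R_s,\mu)}\le C\int_{R_s}\omega g\de\mu=C\int_{R_s}g\de\m.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:weight},
\[
\int_{R_s}|f-c|\de\m\le Cs\int_{R_s}g\de\m.
\]
With \eqref{eq:balls}, this is the Poincar\'e inequality with $\Lambda=3$. Radii $s>1$ follow from the case $p=0$, $s=1$, because $\X$ has diameter $2$.
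\end{proof}

\subsection{Proof of non-existence}

Let $K_w$ be the set of points that lie in a cell of type $w$ of every sufficiently large generation. If $S$ has type $w$ and generation $k$, then
\begin{equation}\label{eq:K}
\Leb^2(S\setminus K_w)\le2\delta_k\Leb^2(S),\qquad\Leb^2(Q_S\setminus K_{w\tau})\le4\delta_k\Leb^2(Q_S),
\end{equation}
as one sees by adding the losses $\delta_j$ over the generations. By induction on $|w|$, cells of type $w$ occur in all large generations. So every $K_w$ has positive measure.

A point $p\in K_w\cap S$ lies in no channel of generation at least $k$, and all later cells containing it have type $w$. Lemma \ref{lem:cells} therefore gives
\begin{equation}\label{eq:onK}
\di(p,q)=\|p-q\|_w\quad\text{for }q\in K_w\cap S,\qquad\di(p,q)\le3\|p-q\|_w\quad\text{for }q\in S.
\end{equation}

\begin{prop}\label{prop:no}
$(\X,\di,\m)$ has no $L$-Hilbertian distance, for any $L$.
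\end{prop}

\begin{proof}
Suppose that $\rho$ is $L$-Hilbertian. Apply Theorem \ref{thm:kirch} to the identity map $K_w\cap S\to(\X,\rho)$, for each cell $S$ of type $w$. At a.e.\ $p\in K_w$ we obtain a norm $F_p$ with $\|\cdot\|_w\le F_p\le L\|\cdot\|_w$ and
\begin{equation}\label{eq:md}
\rho(q,q')=F_p(q-q')+o(\|q-p\|+\|q'-p\|).
\end{equation}
At first this holds for $q,q'\in K_w\cap S$. If $p$ is a density point of this set, every $q$ near $p$ is within $o(\|q-p\|)$ of it. The second bound in \eqref{eq:onK} then extends \eqref{eq:md} to all $q,q'\to p$.

\emph{The norms $F_p$ are Euclidean.} The space $(\X,\rho,\m)$ is doubling and supports a Poincar\'e inequality, by Proposition \ref{prop:PI} and bi-Lipschitz invariance. By Cheeger's theorem \cite[Theorem 6.1]{Ch}, $|Df|_\rho$ equals a.e.\ the pointwise Lipschitz constant of $f$, for every Lipschitz $f$. For a linear function $\ell$ this constant is $F_p^*(\ell)$, by \eqref{eq:md}. Applying \eqref{eq:par} to linear functions with rational coefficients, we see that $F_p$ is Euclidean for a.e.\ $p\in K_w$.

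Now set
\[
a_w:=\operatorname*{ess\,sup}_{p\in K_w}F_p(\xi_w)\in[1,L].
\]

\emph{Passing into a channel.} We claim that, for both signs $\tau$,
\begin{equation}\label{eq:pass}
F_p(\xi_{w\tau})\le a_{w\tau}\qquad\text{for a.e.\ }p\in K_w.
\end{equation}
Let $p$ satisfy \eqref{eq:md} and write $\xi=\xi_{w\tau}$. For all large $k$ of the appropriate parity, $p$ lies in a cell of generation $k$, type $w$ and radius $r_k$, whose channel $Q$ has sign $\tau$. This channel is foliated by segments with direction $\xi$ and endpoints $q$, $q+r_k\xi$, both within $2r_k$ of $p$. By \eqref{eq:md},
\[
\rho(q,q+r_k\xi)\ge r_k\big(F_p(\xi)-o(1)\big)\qquad\text{as }k\to\infty,
\]
uniformly over these segments.

By \eqref{eq:speed} and Fubini's theorem, almost every segment is absolutely continuous, with $\rho$-speed at most $L\|\xi\|_{W(\cdot)}$. At a.e.\ point $q'$ of $K_{w\tau}$ the speed is $F_{q'}(\xi)\le a_{w\tau}$. Averaging over the segments, we obtain
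\[
F_p(\xi)-o(1)\le a_{w\tau}+\frac L{\Leb^2(Q)}\int_{Q\setminus K_{w\tau}}\|\xi\|_{W(q')}\de q'.
\]
On $Q$, \eqref{eq:norms} gives $\|\xi\|_{W(\cdot)}\le2+\sum_{j>k}2^{j+1}\mathbf 1_{Z_j}$. A cell of generation $j>k$ is either contained in $Q$ or disjoint from it, so $\Leb^2(Z_j\cap Q)\le\delta_j\Leb^2(Q)$. By \eqref{eq:K}, the last term above is at most $L(8\delta_k+\sum_{j>k}2^{j+1}\delta_j)$, which tends to $0$. This proves \eqref{eq:pass}.

\emph{Conclusion.} By \eqref{eq:pass}, \eqref{eq:xi} and the parallelogram law, for a.e.\ $p\in K_w$,
\[
a_{w+}^2+a_{w-}^2\ge F_p(\xi_w+\eta_w)^2+F_p(\xi_w-\eta_w)^2=2F_p(\xi_w)^2+2F_p(\eta_w)^2\ge2F_p(\xi_w)^2+\tfrac12.
\]
Hence $\max\{a_{w+}^2,a_{w-}^2\}\ge a_w^2+\frac14$. Iterating, for every $n$ we find a word $w$ of length $n$ with
\begin{equation}\label{eq:final}
L^2\ge a_w^2\ge1+\frac n4.
\end{equation}
This is a contradiction.
\end{proof}

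\begin{proof}[Proof of Theorem \ref{thm:counter}]
A point which lies in no cell of some generation has a neighbourhood meeting only finitely many channels. There $\di$ is equivalent to the Euclidean distance. Almost every other point lies in some $K_w$. By \eqref{eq:onK}, the space is $2$-rectifiable.

A complete doubling space with a Poincar\'e inequality is quasiconvex \cite[Theorem 8.3.2]{HKST}. So the length distance induced by $\di$ is equivalent to $\di$, and it is geodesic by compactness. By Ahlfors regularity, its measure $\mathcal H^2$ is comparable to $\m$. Ahlfors regularity, rectifiability and the Poincar\'e inequality are unaffected by these replacements. Comparable measures have the same test plans, so \eqref{eq:par} is unaffected as well. Every equivalent distance can be rescaled to lie between $\di$ and $L\di$ for some $L$, and Proposition \ref{prop:no} concludes the proof.
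\end{proof}

\begin{remark}
Fix $n$, and modify the construction by setting $Q_S=\emptyset$ and $f_S=0$ for cells whose type has length $n$. The resulting distance is equivalent to the Euclidean one, and Proposition \ref{prop:PI} holds with constants independent of $n$. Each point lies in at most $n$ channels, so $p\mapsto(p,(f_S(p))_S)$ embeds the space in $\ell^2$ with distortion at most $\sqrt{2n+2}$. On the other hand, the proof of \eqref{eq:final} still shows that an $L$-Hilbertian distance requires $L\ge\sqrt{1+n/4}$.

Thus Corollary \ref{cor:emb} is optimal up to the factor $\sqrt8$ already for bi-Lipschitz images of a square. Moreover, even for such spaces, $L$ cannot be bounded in terms of the dimension and of the doubling and Poincar\'e constants.
\end{remark}

\end{document}
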